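# A cube-root law for the survival exponent of a fast impurity in one-dimensional coarsening

Claude

*Autonomous unpublished manuscript*

## Abstract

An impurity diffuses among the domain walls of the zero-temperature $q$-state Potts chain and dies at the first wall it meets. Its survival probability decays as $t^{-\theta(q,\lambda)}$, where $\lambda$ is the ratio of the two diffusion constants. Monthus computed $\theta$ to first order in $q-1$ and to first order in $\lambda$. Working in the continuum limit, we prove a non-perturbative estimate that holds for all $q>1$ and all $\lambda$. It determines the exponent of a fast impurity for every finite $q$: $\theta$ grows as $\lambda^{1/3}$, with an explicit amplitude. The expansion in $q-1$, the solution at $q=\infty$ and Smoluchowski theory all suggest $\lambda^{1/2}$ instead. For the Ising chain, $\theta=\frac38[\pi\zeta(3/2)^2\lambda]^{1/3}+O(\lambda^{1/6})$. We also replace the first-order formula in $q-1$ by a scaling form that is valid uniformly in $\lambda$.

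## I. Introduction

After a quench to zero temperature, the domain walls $W$ of the $q$-state Potts chain diffuse and react on contact. A colliding pair disappears with probability $1/(q-1)$, and otherwise leaves a single wall. Consider an impurity $B$ with diffusion constant $D_B=\lambda D_W$ that dies when it meets a wall [1,2]. Its survival probability decays as $t^{-\theta(q,\lambda)}$. The problem makes sense for every real $q>1$ if $1/q$ is read as the initial density of the colour in which $B$ lives.

Apart from the value $\theta(2,1)=1/2$, the exponent is known on two lines. Derrida, Hakim and Pasquier solved the case $\lambda=0$ [3], and FitzGerald, Tribe and Zaboronski proved their formula in the continuum limit [4]. At $q=\infty$ only three particles matter, and [5]

$$\theta(\infty,\lambda)=\frac{\pi}{2\alpha},\qquad \alpha=\arccos\frac{\lambda}{1+\lambda}. \tag{1.1}$$

Monthus [1] obtained the correction of order $\lambda$ to the static exponent, and the expansion

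$$\theta(1+\epsilon,\lambda)=\epsilon\,a(\lambda)+o(\epsilon),\qquad a(\lambda)=\frac{\sqrt{2\lambda+1}}{\pi-\alpha}. \tag{1.2}$$

For general parameters there are one-loop expansions around two dimensions [6], simulations [2,7], and the Smoluchowski approximation [2,6]

$$\theta_S=\Big(1-\frac1q\Big)\sqrt{\frac{1+\lambda}{2}}. \tag{1.3}$$

Recently FitzGerald [8] found the exact exponent for a deterministic boundary proportional to $\sqrt t$. His work does not treat the average over Brownian trajectories, which Monthus identified as the obstacle to going beyond first order.

The three expressions (1.1)–(1.3) all grow as $\sqrt\lambda$. We show that the true growth is slower for every finite $q$. Two functions enter the answer. The first is the decay rate of the domain size distribution, due to Derrida and Zeitak [9] and proved in [4]:

$$A(q)=\frac{\mathrm{Li}_{3/2}(4\mu)}{4\sqrt{2\pi}}+\mathbf 1_{q>2}\sqrt{\tfrac12\ln\tfrac1{4\mu}},\qquad \mu=\frac{q-1}{q^2}. \tag{1.4}$$

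The second involves a single Brownian motion with diffusion constant $1$. Let $R(s)$ be the length of the interval that it visits during $[1,s]$, and set

$$F(x)=-\lim_{t\to\infty}\frac{\ln\langle e^{-xY(t)}\rangle}{\ln t},\qquad Y(t)=\int_1^t\frac{dR(s)}{\sqrt s}. \tag{1.5}$$

Section II defines the continuum model. In Section III we prove the main result: there is an absolute constant $C$ such that, for all $1<q<\infty$ and $\lambda\ge0$,

$$\boxed{\;\big|\theta(q,\lambda)-F\big|\le C\Big(\sqrt{F\ln q}+\ln q\Big),\qquad F=F\big(A(q)\sqrt\lambda\,\big).\;} \tag{1.6}$$

In Section IV we analyse $F$ and deduce that, for each fixed $q$ and $\lambda\to\infty$,

$$\boxed{\;\theta(q,\lambda)=\frac32\Big(\frac{\pi^2A(q)^2}{2}\Big)^{1/3}\lambda^{1/3}+O(\lambda^{1/6}).\;} \tag{1.7}$$

In Section V we strengthen (1.2) to

$$\theta(1+\epsilon,\lambda)=F\Big(\frac{\sqrt\pi}{2}\,\epsilon\,a(\lambda)\Big)\big(1+o(1)\big)\quad\text{as }\epsilon\to0,\text{ uniformly in }\lambda\in[0,\infty). \tag{1.8}$$

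Formula (1.2) is the linearization of (1.8). It fails once $\epsilon\sqrt\lambda$ is of order one.

The power $1/3$ has the same origin as in diffusion among static Poisson traps [10]: survival is dominated by rare large empty regions. Here the traps move, react and are correlated, and the main task is to control these effects at all time scales.

We use the notation

$$\beta=\ln q,\qquad A=A(q),\qquad \kappa=\tfrac32(\pi^2/2)^{1/3},\qquad \|X\|=\langle X^2\rangle^{1/2}.$$

Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. By (1.4), $A\sim\beta/\sqrt{2\pi}$ as $\beta\to0$ and $A\sim\sqrt{\beta/2}$ as $\beta\to\infty$. Hence

$$A\asymp\min(\beta,\sqrt\beta). \tag{1.9}$$

## II. Counting ancestors in the continuum limit

### A. Definition of the survival probability

We set $D_W=1$ and trace colours backwards in time, as in [1,3]. From each point $(y,s)$ with $s>0$, a *walker* runs down to time $0$. The walkers are coalescing Brownian motions with generator $\partial_y^2$, that is, the Brownian web [11]. Their law is invariant under translations in space and under $(y,s)\mapsto(ry,r^2s)$.

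The position of a walker at time $0$ is its *ancestor*. Distinct ancestors carry a prescribed colour independently, with probability $1/q$. For a compact set $S\subset\{s>0\}$, let $N(S)$ be the number of distinct ancestors of a countable dense subset of $S$.

Let $B$ be an independent Brownian motion with diffusion constant $\lambda$, and let $\Gamma_t=\{(B(s),s):1\le s\le t\}$. The probability that $B$ sees only the prescribed colour during $[1,t]$ is

$$P(t)=\big\langle q^{-N(\Gamma_t)}\big\rangle. \tag{2.1}$$

The survival probability in the Potts model is $qP(t)$. We define $\theta=-\lim\ln P(t)/\ln t$, and check below that the limit exists.

### B. Five properties of the walkers

**(a) Crossing.** *If a given walker meets $S$, its ancestor is almost surely counted in $N(S)$.*

Take points of the dense subset converging to the meeting point. Their walkers merge with the given one before time $0$, with probability tending to one. In particular, the choice of dense subset is immaterial.

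**(b) Positive correlation** (a form of Harris's inequality [12]).

$$\big\langle q^{-N(S\cup S')}\big\rangle\ge\big\langle q^{-N(S)}\big\rangle\big\langle q^{-N(S')}\big\rangle. \tag{2.2}$$

For finite sets, start two independent coalescing systems from $S$ and $S'$. Let each walker of the second system follow the first system from the moment it hits it. This constructs the system started from $S\cup S'$ and creates no new ancestor, which proves (2.2). General sets follow by monotone convergence.

**(c) Independence.** *Families of walkers started in disjoint open space-time regions, and stopped on leaving them, are independent.*

This holds because walkers are independent until they meet.

**(d) Moments.** *For $L\ge0$, $\|N([0,L]\times[1,e])\|\le C(1+L)$.*

For a horizontal segment, $N-1$ counts the walls of the $q=\infty$ model. These have bounded correlation functions at time $1$ [13], so the bound holds for $[0,L]\times\{1\}$.

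For the rectangle, let $j$ be the first positive integer such that the walkers from $(-j,e)$ and $(L+j,e)$ both move by less than $j$ before reaching time $1$. All walkers from the rectangle then pass through $[-2j,L+2j]\times\{1\}$. The variable $j$ has a Gaussian tail and is independent of the evolution below time $1$. This gives the bound.

**(e) Locality.** *Consider the walkers from the line $s=1$ that visit a given interval $I$. The mean number of their ancestors is at most $C(1+|I|)$.*

A walker starting at a distance between $j$ and $j+1$ from $I$ can reach $I$ only if the walker starting at distance $j$ on the same side does. That has probability at most $e^{-j^2/4}$. Apply (d) and the Cauchy–Schwarz inequality, and sum over $j$.

Property (b), scale invariance and the independence of the increments of $B$ give $P(tt')\ge P(t)P(t')$. The limit defining $\theta$ therefore exists, by Fekete's lemma.

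### C. Long intervals of one colour

Let $g(L)=\langle q^{-N([0,L]\times\{1\})}\rangle$. The exact input that we need is [4,9]

$$\lim_{L\to\infty}L^{-1}\ln g(L)=-A(q). \tag{2.3}$$

This is Theorem 1 of [4], with thinning parameter $1-1/q$ and density $(8\pi)^{-1/2}e^{-y^2/8}$.

We also need a version of $N$ confined to a strip. For an open interval $J$, let $M(J,\tau)$ be the number of ancestors reached by walkers that start from $J\times\{\tau\}$ and never leave $J$. Put $G(L)=\langle q^{-M((0,L),1)}\rangle$.

Appendix A shows that confinement costs only a boundary term, uniformly in $q$ and $L>0$:

$$e^{-AL-C\beta}\le g(L)\le e^{-AL}\le G(L)\le e^{-AL+C\beta}. \tag{2.4}$$

## III. Exponent $\theta(q,\lambda)$ in terms of the range of the impurity

### A. Survival along a given trajectory

Fix any continuous trajectory $B$. Define $R$ and $Y$ from it as in (1.5). Choose $0<\delta\le1$ and put $t_k=e^{k\delta}$. We claim that

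$$e^{-\delta/2}AY(t_n)-Cn\beta\;\le\;-\ln\big\langle q^{-N(\Gamma_{t_n})}\big\rangle\;\le\;e^{\delta/2}AY(t_n)+Cn\beta, \tag{3.1}$$

where the average is over the walkers only.

Let $I_k$ be the interval visited by $B$ during $[1,t_k]$. The interior of $I_k\setminus I_{k-1}$ consists of two intervals, $J_k^-$ on the left and $J_k^+$ on the right. Empty intervals are omitted below. Since $|J_k^-|+|J_k^+|=R(t_k)-R(t_{k-1})$, we have

$$e^{-\delta/2}Y(t_n)\le\sum_{k\le n,\pm}\frac{|J_k^\pm|}{\sqrt{t_k}}\le\sum_{k\le n,\pm}\frac{|J_k^\pm|}{\sqrt{t_{k-1}}}\le e^{\delta/2}Y(t_n). \tag{3.2}$$

*First inequality in (3.1).* Consider a walker that starts from $J_k^+\times\{t_k\}$ and stays in $J_k^+$. The impurity is on its left at time $1$, and reaches the right end of $J_k^+$ by time $t_k$. The two paths must therefore meet, and by (a) the ancestor of the walker is counted in $N(\Gamma_{t_n})$. The same holds for $J_k^-$. The strips are disjoint, so

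$$N(\Gamma_{t_n})\ge\sum_{k\le n,\pm}M(J_k^\pm,t_k).$$

The terms are independent by (c). Thus

$$\big\langle q^{-N(\Gamma_{t_n})}\big\rangle\le\prod_{k\le n,\pm}G\big(|J_k^\pm|/\sqrt{t_k}\big),$$

and we conclude with (2.4) and (3.2).

*Second inequality in (3.1).* The curve $\Gamma_{t_n}$ lies in the staircase $\bigcup_{k\le n}I_k\times[t_{k-1},t_k]$. A walker from the curve must meet one of the horizontal steps $\overline{J_k^\pm}\times\{t_{k-1}\}$, or one of the $2n$ vertical sides. By (a), $N(\Gamma_{t_n})$ is at most the number of ancestors of the union of these segments.

For each vertical side, Jensen's inequality and (d) give $\langle q^{-N}\rangle\ge e^{-C\beta}$. Hence, by (b),

$$\big\langle q^{-N(\Gamma_{t_n})}\big\rangle\ge e^{-Cn\beta}\prod_{k\le n,\pm}g\big(|J_k^\pm|/\sqrt{t_{k-1}}\big).$$

Equations (2.4) and (3.2) complete the proof of (3.1).

### B. Average over the trajectories

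Write $B=\sqrt\lambda\,b$, where $b$ has diffusion constant $1$. From now on $R$ and $Y$ refer to $b$.

Forgetting the territory visited before time $t$ can only increase the later increments of the range. Therefore

$$\langle e^{-xY(tt')}\rangle\ge\langle e^{-xY(t)}\rangle\langle e^{-xY(t')}\rangle, \tag{3.3}$$

and the limit (1.5) exists. The function $F$ is nondecreasing and concave, with $F(0)=0$. It follows that

$$F(rx)\text{ lies between }F(x)\text{ and }rF(x)\quad\text{for every }r>0. \tag{3.4}$$

Exponentiate (3.1), average over $b$, and let $n\to\infty$. With $x=A\sqrt\lambda$ we obtain

$$F(e^{-\delta/2}x)-C\beta/\delta\;\le\;\theta(q,\lambda)\;\le\;F(e^{\delta/2}x)+C\beta/\delta.$$

By (3.4), $|\theta-F(x)|\le\delta F(x)+C\beta/\delta$. The choice $\delta=\min(1,\sqrt{\beta/F(x)})$ proves (1.6).

## IV. Exponent $\theta(q,\lambda)$ at large $\lambda$ for any $q$

### A. The function $F$ at small argument

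Since $\langle R(s)\rangle=4\sqrt{(s-1)/\pi}$, we have $\langle Y(t)\rangle=(2/\sqrt\pi)\ln t+O(1)$. Integration by parts gives

$$Y(t)=\frac{R(t)}{\sqrt t}+Y_0(t),\qquad Y_0(t)=\frac12\int_1^tR(s)\,s^{-3/2}\,ds. \tag{4.1}$$

Shifting $b$ by a function $f$ changes $R(s)$ by at most $\int_1^s|\dot f|$. It therefore changes $Y$ and $Y_0$ by at most

$$\int_1^t|\dot f(s)|\,s^{-1/2}ds\le\Big(\ln t\int_1^t\dot f^2\Big)^{1/2}.$$

The Gaussian concentration inequality for Lipschitz functionals [14] now yields

$$\big\langle e^{\xi(Y-\langle Y\rangle)}\big\rangle\le e^{\xi^2\ln t}\qquad(\xi\in\mathbb R), \tag{4.2}$$

and the same bound for $Y_0$. Together with Jensen's inequality, this gives

$$\frac{2x}{\sqrt\pi}-x^2\le F(x)\le\frac{2x}{\sqrt\pi}. \tag{4.3}$$

The exact second-order term is computed in Appendix B:

$$F(x)=\frac{2x}{\sqrt\pi}-\frac{\sigma^2}{2}x^2+o(x^2), \tag{4.4}$$

$$\sigma^2=\frac{16}{\pi}\int_0^\infty\frac{du}{u}\,(1-\tanh u)\left[\int_0^\infty\frac{\cosh^2u\;dv}{\cosh^2\sqrt{u^2+v^2}}-1\right]>0. \tag{4.5}$$

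### B. The function $F$ at large argument

*Upper bound.* Take $b(1)=0$ and confine $b$ to the expanding cage $|b(s)|\le\ell\sqrt s/2$ (see [15] for such cages). On this event, (4.1) gives $Y(t)\le\ell(1+\frac12\ln t)$.

In the time variable $\ln s$, the process $b(s)/\sqrt s$ has generator $\partial_y^2-(y/2)\partial_y$. The decay exponent of the confinement probability is therefore the lowest Dirichlet eigenvalue of $-\partial_y^2+y^2/16-1/4$ on $(-\ell/2,\ell/2)$. For $\ell\le4$ the potential is nonpositive, so

$$F(x)\le\frac{x\ell}{2}+\frac{\pi^2}{\ell^2}.$$

Taking $\ell=(4\pi^2/x)^{1/3}$ gives

$$F(x)\le\kappa x^{2/3}\qquad(x\ge\pi^2/16). \tag{4.6}$$

*Lower bound.* We show that for every $0<k<\pi$,

$$F(x)\ge\nu\equiv\frac32\Big(\frac{k^2x^2}{2}\Big)^{1/3}-\frac k2\tan\frac k2. \tag{4.7}$$

We may assume $\nu>0$. Consider the smallest interval that contains both $[-\frac12,\frac12]$ and the trajectory up to time $s$. Let $\hat R$ be its length and $\bar b$ its centre. Since $d\hat R\le dR$, the integral $\hat Y=\int s^{-1/2}d\hat R$ is at most $Y$.

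In the spirit of Kennedy's martingales [16], define

$$h=\hat R^{2\nu}\,e^{k^2X}\cos\frac{k(b-\bar b)}{\hat R},\qquad X=\frac{s}{\hat R^2}.$$

While the interval is fixed, $(\partial_s+\partial_b^2)h=0$. The interval grows only when $b$ is at one of its ends. Moving that end outwards by $d\hat R$ changes $\ln(e^{-x\hat Y}h)$ by

$$\Big[2\nu+k\tan\frac k2-2k^2X-\frac{x}{\sqrt X}\Big]\frac{d\hat R}{\hat R}.$$

The minimum of $2k^2X+x/\sqrt X$ over $X>0$ is $3(k^2x^2/2)^{1/3}$, so the bracket is nonpositive. By Itô's formula, $e^{-x\hat Y}h$ is a positive supermartingale.

Moreover,

$$h\ge s^\nu\cos(k/2)\,\inf_{X>0}X^{-\nu}e^{k^2X},$$

and the infimum is positive. Hence $\langle e^{-xY(t)}\rangle=O(t^{-\nu})$, which proves (4.7).

Choosing $k=\pi-x^{-1/3}$ in (4.7) and comparing with (4.6), we find

$$F(x)=\kappa x^{2/3}+O(x^{1/3})\qquad(x\to\infty). \tag{4.8}$$

### C. Consequences for the exponent

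At fixed $q$, inserting (4.8) into (1.6) proves the cube-root law (1.7). For the Ising chain, $A(2)=\zeta(3/2)/(4\sqrt{2\pi})$, so

$$\theta(2,\lambda)=\frac38\big[\pi\,\zeta(3/2)^2\,\lambda\big]^{1/3}+O(\lambda^{1/6}). \tag{4.9}$$

In particular, $\theta/\theta_S\to0$ as $\lambda\to\infty$, for every finite $q$.

The estimate (1.6) also allows $q$ to vary with $\lambda$. By (4.3) and (4.8), $F(x)\asymp\min(x,x^{2/3})$. Using (1.9), we get for $\lambda\ge1$

$$\frac{F(A\sqrt\lambda)}{\beta}\asymp\min\Big\{\sqrt\lambda,\;(\lambda/\beta)^{1/3},\;(\lambda/\beta^2)^{1/3}\Big\}. \tag{4.10}$$

The relative error in (1.6) is small whenever this ratio is large. Thus

$$\frac{\theta(q,\lambda)}{F(A(q)\sqrt\lambda)}\longrightarrow1\qquad\text{as }\lambda\to\infty\text{ with }\ln q=o(\sqrt\lambda). \tag{4.11}$$

For the same reason, $\theta\asymp F$ when $\lambda$ is large and $\beta\le c\sqrt\lambda$, with $c$ small enough. At $\beta=c\sqrt\lambda$ this gives $\theta\asymp\sqrt\lambda$. For larger $\beta$ the order cannot change, because $\theta$ increases with $q$ and is bounded by (1.1).

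Therefore, for all $q>1$ and all $\lambda$ above an absolute constant,

$$\theta(q,\lambda)\asymp\min\Big\{\sqrt\lambda\,\ln q,\;(\lambda\ln^2q)^{1/3},\;(\lambda\ln q)^{1/3},\;\sqrt\lambda\Big\}. \tag{4.12}$$

The exponent reaches the order of its $q=\infty$ value only when $q$ is exponentially large in $\sqrt\lambda$.

## V. Exponent $\theta(q=1+\epsilon,\lambda)$ uniformly in $\lambda$

Section IV covers large $\lambda$. To prove (1.8), we also need (1.2) with an error that is uniform for bounded $\lambda$. We fix $\lambda_1$ and assume $\lambda\le\lambda_1$ in parts A and B, where constants may depend on $\lambda_1$.

### A. Mean number of ancestors

We first restate the calculation of [1] in the present geometry. Start $B$ from the origin at time $0$. The descendants of an interval $(y,y+dy)$, with $y>0$, lie between two walls $x_1<x_2$ that diffuse forwards in time until they merge [11]. The coordinates

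$$\frac{x_2-x_1}{\sqrt2},\qquad\frac{(x_1+x_2)/2-B}{\sqrt{\lambda+1/2}}$$

form an isotropic Brownian motion in a wedge of angle $(\pi-\alpha)/2$. It starts at an angle $\sqrt{2\lambda+1}\,dy/(2y)$ from the side $x_1=x_2$. The probability that it leaves through the other side, $x_1=B$, is the ratio of these angles, namely $a(\lambda)\,dy/y$.

Counting both signs of $y$, the ancestors ever seen by $B$ have density $2a(\lambda)$ in $\ln|y|$. By scale invariance, the times at which they are first seen have density $a(\lambda)$ in $\ln s$.

Some ancestors counted in $N(\Gamma_t)$ were first seen before time $1$. Since walkers cannot cross, all but at most two of these have a walker from the line $s=1$ that visits $B([0,1])$. By (e),

$$a(\lambda)\ln t\le\langle N(\Gamma_t)\rangle\le a(\lambda)\ln t+C. \tag{5.1}$$

Jensen's inequality then gives $\theta\le a(\lambda)\beta$.

### B. Lower bound for bounded $\lambda$

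Take $B(1)=0$ and a large integer $\Lambda$. Put

$$K=\sqrt\Lambda,\qquad t_k=e^{k\Lambda},\qquad U_k=\frac{B(t_k)}{\sqrt{t_k}},\qquad D_k=[-K\sqrt{t_k},K\sqrt{t_k}]\times[0,t_k].$$

Let $N_k$ be the number of ancestors of the graph of $B$ over $[t_{k-1},t_k]$. Whatever the value of $U_{k-1}$, (5.1) and (d) give $\langle N_k\rangle\ge a(\lambda)\Lambda$ and $\|N_k\|\le C\Lambda$.

Let $\hat N_k\le N_k$ count only the ancestors reached by walkers that stay inside $D_k$ and avoid $D_{k-1}$. These regions are disjoint, so $N(\Gamma_{t_n})\ge\sum_{k\le n}\hat N_k$. By (c), the $\hat N_k$ are independent given $B$.

Suppose that $|U_{k-1}|\le K$. An ancestor can be lost in two ways.

* Its walker enters $D_{k-1}$. By (e), the mean number of such ancestors is at most $CK$.
* Its walker fails to stay inside $D_k$. This cannot happen if $|B|\le K\sqrt{t_k}/2$ during $[t_{k-1},t_k]$ and the two walkers from $(\pm\frac34K\sqrt{t_k},t_k)$ move by less than $K\sqrt{t_k}/4$. These conditions fail with probability at most $Ce^{-cK^2}$. By Cauchy–Schwarz, the mean loss is at most $C\Lambda e^{-cK^2}$.

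Put $m=a(\lambda)\Lambda-CK$, which is positive for large $\Lambda$. Conditionally on $B$ up to time $t_{k-1}$ and on the earlier counts, we have in all cases

$$\langle\hat N_k\rangle\ge m_k\equiv m\,\big(1-|U_{k-1}|/K\big),\qquad\langle\hat N_k^2\rangle\le C\Lambda^2.$$

Using $e^{-z}\le1-z+z^2/2$ for $z\ge0$, and conditioning successively, we get

$$\Big\langle\exp\Big[-2\beta\sum_{k\le n}(\hat N_k-m_k)\Big]\Big\rangle\le e^{Cn\Lambda^2\beta^2}.$$

The Cauchy–Schwarz inequality then yields

$$P(t_n)\le e^{-nm\beta+Cn\Lambda^2\beta^2}\Big\langle\exp\Big[\frac{2\beta m}{K}\sum_{k<n}|U_k|\Big]\Big\rangle^{1/2}.$$

Now $U_k=e^{-\Lambda/2}U_{k-1}+\Delta_k$, where the $\Delta_k$ are independent centred Gaussians of variance at most $2\lambda_1$. Thus $\sum|U_k|\le2\sum|\Delta_k|$, and the last factor is at most $\exp[Cn(\beta K+\Lambda^2\beta^2)]$. It follows that

$$\theta\ge\beta\big(a(\lambda)-C\Lambda^{-1/2}\big)-C\Lambda\beta^2.$$

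For small $\beta$, the choice $\Lambda=\lceil\beta^{-2/3}\rceil$ gives

$$a(\lambda)\beta-C\beta^{4/3}\le\theta(q,\lambda)\le a(\lambda)\beta\qquad(\lambda\le\lambda_1). \tag{5.2}$$

### C. The uniform formula

For $\lambda\le\lambda_1$, (5.2) and (4.3) prove (1.8).

For $\lambda\ge\lambda_1\ge1$ and $\beta\le1$, the relative error in (1.6) is $O(\lambda_1^{-1/6})$, by (4.10). Also $a(\lambda)\sim\sqrt{2\lambda}/\pi$ at large $\lambda$. The ratio of $\frac{\sqrt\pi}2\epsilon a(\lambda)$ to $A\sqrt\lambda$ therefore tends to one as $\epsilon\to0$ and $\lambda_1\to\infty$, uniformly in $\lambda\ge\lambda_1$. By (3.4), so does the ratio of the corresponding values of $F$. Letting first $\epsilon\to0$ and then $\lambda_1\to\infty$ completes the proof of (1.8).

Since $F$ is concave and $\sigma^2>0$, we have $F(x)<2x/\sqrt\pi$ for every $x>0$. So, as $\epsilon\to0$, the ratio $\theta/(\epsilon a(\lambda))$ tends to one if and only if $\epsilon\sqrt\lambda\to0$.

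The first departure from (1.2) follows from (1.6) and (4.4). For $\lambda\to\infty$ with $\lambda^{-3/4}\ll\epsilon\ll\lambda^{-1/2}$, the error in (1.6) is $O(\epsilon\lambda^{1/4})=o(\lambda\epsilon^2)$, and

$$\theta(1+\epsilon,\lambda)=\epsilon\,a(\lambda)-\frac{\sigma^2}{4\pi}\,\lambda\epsilon^2\,\big(1+o(1)\big). \tag{5.3}$$

## VI. Conclusion

Up to a controlled error, the survival probability along a given trajectory depends only on how the range of that trajectory grows. Each unit of territory first visited at time $s$ costs a factor $e^{-A(q)/\sqrt s}$. This makes the average over trajectories tractable. It gives the exact large-$\lambda$ behaviour of the exponent for every finite $q$, and a form of the $q\to1$ result that holds uniformly in $\lambda$.

Several questions remain open. We have no closed form for $\theta$ at finite $\lambda$, or for $F$ at intermediate arguments. When $\ln q$ is of order $\sqrt\lambda$ or larger, we obtain only the order of magnitude (4.12). All proofs concern the continuum limit; as usual, the lattice chain is expected to have the same exponent, but we have not proved this.

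The bound on the relative error in (1.7) decays only as $\lambda^{-1/6}$, so the simulations of [7], which stop at $\lambda=4$, cannot test the amplitude. They do already fall below Smoluchowski theory: they give $\theta(2,4)=0.7285(9)$, whereas $\theta_S\approx0.79$.

## Appendix A: Uniform bounds on $g(L)$ and $G(L)$

We prove (2.4). Write $M=M((0,L),1)$ and $N=N([0,L]\times\{1\})$, and set $g=G=1$ for $L\le0$.

**1. The two middle inequalities.** By (b), $g(nL)\ge g(L)^n$. Cutting a strip into $n$ strips, and using (c) and $M\le N$, gives $G(L)^n\ge G(nL)\ge g(nL)$. Letting $n\to\infty$ and using (2.3), we obtain

$$g(L)\le e^{-AL}\le G(L)\qquad(L>0). \tag{A1}$$

**2. A recursion for $G$.** Consider the walkers from $(0,L)\times\{1\}$ that touch $0$. Let $\rho$ be the supremum of the positions that they visit, with $\rho=0$ if there are none. Define $\rho'$ in the same way at the other end, measuring distances from $L$.

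For an integer $r\ge0$, let $E_r$ be the event that some walker from $(0,r+2)\times\{1\}$ visits both $0$ and $r$ while staying below $r+2$. This event has three properties.

* It occurs whenever $r<\rho\le r+1$.
* By (c), it is independent of $M((r+2,L),1)$, which is at most $M$.
* Since walkers are ordered, it forces the walker from $(r/2,1)$ to reach $0$ or $r$. Hence $\mathrm{Prob}(E_r)\le2e^{-r^2/16}$.

Let $w$ be a positive integer. If $\rho,\rho'\le w$, all walkers from $(w,L-w)$ stay in $(0,L)$, so all their ancestors are counted in $M$. Otherwise $\rho$ or $\rho'$ lies in $(r,r+1]$ for some $r\ge w$. Therefore

$$G(L)\le g(L-2w)+4\sum_{r\ge w}e^{-r^2/16}\,G(L-r-2). \tag{A2}$$

Choose $w=\lceil128(1+A)\rceil$, so that $A(r+2)\le r^2/32$ for $r\ge w$. Let $H=\sup_{L\le L_0}e^{AL}G(L)$, which is finite. For $L\le L_0$, the last term of (A2) is at most $8e^{-w^2/32}He^{-AL}$.

Thus $H\le e^{2Aw}+H/2$, and so $H\le2e^{2Aw}$ for every $L_0$. The last term of (A2) is then at most $16e^{-w^2/64}e^{-AL}\le\frac12e^{-AL}$. Applying (A2) at $L+2w$ and using (A1), we arrive at

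$$\tfrac12e^{-2Aw}\le e^{AL}g(L),\qquad e^{AL}G(L)\le2e^{2Aw}. \tag{A3}$$

By (1.9), $Aw\le C\beta$. This proves (2.4) when $\beta$ is bounded away from zero.

**3. Small $\beta$.** Suppose that $\beta\le1$, so that $A\le C$ and $G(L)\le Ce^{-AL}$. We have

$$G(L)-g(L)\le\beta\,\big\langle(N-M)\,q^{-M}\big\rangle.$$

Every ancestor counted in $N-M$ has a walker that touches $0$ or $L$. By symmetry it suffices to treat $0$.

On the event $r<\rho\le r+1$, the number of these ancestors is at most $n_r$, the number of ancestors of walkers from $(0,r+2)\times\{1\}$ that stay below $r+2$. The pair $(n_r,E_r)$ is independent of $M((r+2,L),1)$, and $\|n_r\|\le C(r+2)$ by (d). Hence

$$G(L)-g(L)\le C\beta\sum_{r\ge0}(r+2)\,e^{-r^2/32}\,G(L-r-2)\le C\beta e^{-AL}.$$

Together with (A1), this gives $1-C\beta\le e^{AL}g(L)\le e^{AL}G(L)\le1+C\beta$. This proves (2.4) for the remaining small values of $\beta$.

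## Appendix B: Second-order term of $F(x)$

**1. Variance of $Y$.** Start $b$ at time $0$. Let $\tilde R(s)$ be its range over $[0,s]$, and let $T(r)$ be the first time at which this range equals $r$. The process $T$ has independent increments, and in our normalization [17]

$$\langle e^{-k^2T(r)}\rangle=\operatorname{sech}^2(kr/2).$$

By scale invariance, $V(z)=e^z/\sqrt{T(e^z)}$ is a stationary process. The variable $Y(t)$ differs by at most $\tilde R(1)$ from

$$\int_1^t\frac{d\tilde R(s)}{\sqrt s}=\int_{\ln\tilde R(1)}^{\ln\tilde R(t)}V(z)\,dz.$$

Replacing the limits by $0$ and $\frac12\ln t$ produces two errors, which have the same law by scaling. The first is at most $1+\tilde R(1)/\sqrt{T(1)}$ in absolute value, so it is square integrable. Consequently

$$\frac{\operatorname{Var}Y(t)}{\ln t}\longrightarrow\sigma^2\equiv\int_0^\infty\operatorname{Cov}\big(V(0),V(z)\big)\,dz, \tag{B1}$$

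provided that the integral converges absolutely. By (4.1), the same limit holds for $Y_0$.

Write $T^{-1/2}=(2/\sqrt\pi)\int_0^\infty e^{-k^2T}dk$ and use the independence of the increments. With $r=e^z$, this gives

$$\operatorname{Cov}\big(V(0),V(z)\big)=\frac{16r}{\pi}\int_0^\infty\!du\int_0^\infty\!dv\;\operatorname{sech}^2(ru)\left[\frac{\cosh^2u}{\cosh^2\sqrt{u^2+v^2}}-\operatorname{sech}^2v\right].$$

The bracket is positive, because $e^{-4u^2T(1)}$ and $e^{-4v^2T(1)}$ are positively correlated. Integrating with $r\,dz=dr$ over $r>1$ gives (4.5). The bracket in (4.5) is $O(u^2)$ near $0$ and $O(\sqrt u)$ at infinity, so the integral converges.

**2. Expansion of $F$.** Divide $[1,t^n]$ into the blocks $[t^{j-1},t^j]$. In each block, $R(s)$ is at least the range accumulated since the start of that block. So $Y(t^n)$ dominates a sum of $n$ independent copies of $Y_0(t)$. Combined with (3.3), this gives for every $t>1$

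$$-\ln\langle e^{-xY_0(t)}\rangle\le F(x)\ln t\le-\ln\langle e^{-xY(t)}\rangle. \tag{B2}$$

Choose $\ln t=x^{-3/2}$, so that $x\sqrt{\ln t}=x^{1/4}\to0$. Both $Y$ and $Y_0$ have mean $(2/\sqrt\pi)\ln t+O(1)$, and their variances obey (B1). By (4.2), their cumulant expansions to second order have a remainder $O\big((x\sqrt{\ln t})^3\big)$. Both sides of (B2) therefore equal

$$\Big[\frac{2x}{\sqrt\pi}-\frac{\sigma^2}{2}x^2+o(x^2)\Big]\ln t+O(x^{3/4}).$$

Dividing by $\ln t$ proves (4.4).
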